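\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cA}{\check{A}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp range of negative regularity mixing\\ for random volume preserving diffeomorphisms}
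\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which $s,q>0$ the $q$-th moment of the $H^{-s}$ norm of a randomly transported scalar decays exponentially, uniformly over mean zero data in the unit ball of $H^{-s}$. Bedrossian, Flynn and Punshon-Smith obtained such decay for a small $s$ and moments up to order two, and asked how large $s$ and $q$ can be. Under their hypotheses we prove it in dimension $d$ whenever $s\max\{q,2\}<d/(d-1)$, and we show that this constant cannot be increased. On surfaces the condition is also necessary. For hypoelliptic stochastic flows, alternating shears and the stochastic Navier--Stokes equations, including finitely many forced modes on $\T^2$, the exact range is $s\max\{q,2\}<d$. These results rest on an exact formula for the decay rate, which is proved with microlocal defect measures.
\end{abstract}

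\section{Introduction}

Let $(\phi^n)$ be a random sequence of volume preserving diffeomorphisms of a closed manifold $M$ of dimension $d\geq2$. The example to keep in mind is the flow of a random incompressible velocity field $u_t$, for which
\[
f_n=T^nf_0:=f_0\circ(\phi^n)^{-1}
\]
is the solution of $\partial_tf_t+u_t\cdot\nabla f_t=0$ at time $n$. For many such models it is known that regular data are almost surely mixed at an exponential rate \cite{DKK,BBP2,GY,BCG,CR}. We are concerned with the stronger property of \emph{negative regularity mixing}, in which no derivatives are lost: there are $C,\mu>0$ such that
\begin{equation}\label{eq:N}
\E_u\|f_n\|_{H^{-s}}^q\leq Ce^{-\mu n}\,V(u)\,\|f_0\|_{H^{-s}}^q \tag{$N_{q,s}$}
\end{equation}
for all $n$, all initial states $u$ of the driving process, and all smooth mean zero $f_0$. Here $V\geq1$ is a Lyapunov function. When the maps are regular enough to act on $H^{-s}$, the estimate extends by density to all mean zero $f_0\in H^{-s}$.

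Bedrossian, Flynn and Punshon-Smith \cite{BFP} proved \eqref{eq:N} for a general class of Markovian systems, with some small $s>0$ and $q<2$ (or $q=2$, for iid maps or with an additional weight). They left open whether $q>2$ is allowed, and how far $s$ can be pushed towards $d/2$, for instance whether it can exceed $(d-1)/2$. DeWitt and Dolgopyat \cite{DD} obtained an essential spectral gap on Sobolev spaces of small index for iid maps that are coexpanding on average. Agresti, Cooperman and Flynn \cite{ACF} showed that negative regularity mixing is stable under perturbation, and Blumenthal and Cooperman \cite{BC} proved a quantitative version for the Pierrehumbert flow, again for small $s$. To our knowledge, the whole interval $0<s<d/2$ has been reached only for the exactly solvable self-similar Kraichnan model on $\R^d$, with $q=2$, by Coti Zelati, Drivas and Gvalani \cite{CDG}.

The purpose of this paper is to answer both questions of \cite{BFP}. The parameters $q$ and $s$ turn out to be coupled. No system can do better than
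\[
s\max\{q,2\}<d,
\]
and the standard models attain this entire range. The hypotheses of \cite{BFP} by themselves give the range $s\max\{q,2\}<d/(d-1)$, which is everything when $d=2$.

\subsection{Framework and statement of results}

We take $M$ to be a smooth, closed, connected Riemannian manifold, with its volume normalized to a probability measure. Functions are complex valued, and $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_{L^2}$. Let $U$ be a Polish space. Under $\P_u$ we have $u_0=u\in U$. Given the first $n$ steps, the pair $(u_{n+1},\phi_{n+1})\in U\times\Diff^1(M)$ is drawn from a fixed Borel kernel that depends only on $u_n$. Each $\phi_n$ preserves volume, and $\phi^n=\phi_n\circ\dots\circ\phi_1$. This includes the setting of \cite{BFP}. For iid maps, $U$ is a point and $V=1$.

\subsubsection{Moment bounds}

Set $Q(\phi)=\max\{\|D\phi\|_{L^\infty},\|D\phi^{-1}\|_{L^\infty}\}\geq1$. The following is assumed throughout.

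\begin{assumption}\label{ass:V}
There are a Borel function $V:U\to[1,\infty)$ and $a>1$ such that
\[
\E_u\big[(Q(\phi^1)^bV(u_1))^a\big]\leq C_bV(u)\qquad\text{for every }b\geq0.
\]
For each $R$, the laws of $\phi^1$ under $\P_u$ with $V(u)\leq R$ are tight in $\Diff^1(M)$.
\end{assumption}

A $C^1$ map need not act on $H^{-s}$ when $s>1$, so larger $s$ requires more regularity.

\begin{definition}
Let $q,s>0$ and $k=\lceil s\rceil$. The pair $(q,s)$ is \emph{admissible} if the maps are $C^k$, the tightness above holds in $\Diff^k(M)$, and
\[
\E_u\big[(\|T^1\|_{H^{-s}\to H^{-s}}^q\,V(u_1))^a\big]\leq CV(u).
\]
\end{definition}

Every pair with $s\leq1$ is admissible, because $\|T^1\|_{H^{-s}\to H^{-s}}\leq Q(\phi^1)^s$ by duality and interpolation. We use the notation
\[
\E^n_u\,Y=V(u)^{-1}\E_u[V(u_n)Y],\qquad \|\psi\|_V=\sup|\psi|/V .
\]

\subsubsection{The cotangent cocycle}

Covectors are transported by $\cA^n_x=(D_x\phi^n)^{-\top}$. The \emph{projective chain} on $U\times S^*M$ is $z_n=(u_n,x_n,v_n)$, where $x_n=\phi^n(x)$ and $v_n=\cA^n_xv/|\cA^n_xv|$. Its twisted transition operators are
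\[
\hat P_p\psi(u,x,v)=\E_u\big[|\cA^1_xv|^{-p}\psi(z_1)\big],
\]
so that $\hat P_p^n\one=\E_u|\cA^n_xv|^{-p}$. The \emph{moment Lyapunov function} is
\[
\Lambda(p)=-\lim_{n\to\infty}\frac1n\log L_n(p),\qquad L_n(p)=\sup_{u,x,v}\E^n_u|\cA^n_xv|^{-p}.
\]
We check in Section \ref{sec:prelim} that this limit and the two below exist, and that
\begin{equation}\label{eq:pstar}
\{p>0:\Lambda(p)>0\}=(0,p_*)\qquad\text{for some }p_*\in[0,d].
\end{equation}
To cover moments below two we also put
\[
\Lambda_q(s)=-\lim_{n\to\infty}\frac1n\log S_n,\qquad S_n=\sup_{u,\nu}\E^n_u\Big(\int|\cA^n_xv|^{-2s}\,\dee\nu(x,v)\Big)^{q/2},
\]
where $\nu$ runs over the probability measures on $S^*M$. Testing with Dirac masses and using Jensen's inequality, we find
\begin{equation}\label{eq:Lq}
\Lambda_q(s)\leq\Lambda(qs),\qquad\text{with equality for }q\geq2.
\end{equation}

\subsubsection{Correlations of smooth observables}

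Let $\gamma(q)$ be the supremum of the numbers $\gamma$ such that $\sup_u\E^n_u|\langle T^nf,g\rangle|^q\lesssim_{f,g}e^{-\gamma n}$ for all smooth mean zero $f,g$. We call the system \emph{weakly mixing} if, for all such $f,g$ and all $R$,
\[
\lim_{n\to\infty}\frac1n\sum_{j<n}\ \sup_{V(u)\leq R}\E_u|\langle T^jf,g\rangle|^2=0 .
\]
This is a property of the two point motion $(x_n,y_n)=(\phi^n(x),\phi^n(y))$, since
\begin{equation}\label{eq:2pt}
\E_u|\langle T^nf,g\rangle|^2=\iint f(x)\overline{f(y)}\;\E_u\big[\overline{g(x_n)}g(y_n)\big]\,\dee x\,\dee y.
\end{equation}
For iid maps, the mean ergodic theorem shows that it holds as soon as $\dee x\,\dee y$ is ergodic for the two point motion.

\subsubsection{Main results}

We begin with the universal obstruction.

\begin{proposition}\label{prop:obstruction}
Let $s\max\{q,2\}\geq d$. If $s\leq d/2$, assume that the maps are $C^{\lceil s\rceil}$. Then there is $c>0$ such that, for every $u$ and $n$,
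\[
\sup\Big\{\E_u\|T^nf\|_{H^{-s}}^q:\ f\in C^\infty,\ \int f=0,\ \|f\|_{H^{-s}}=1\Big\}\geq c .
\]
In particular \eqref{eq:N} fails.
\end{proposition}

The hypotheses of the main theorem of \cite{BFP} are the following.
\begin{enumerate}
\item[(H1)] The maps are $C^{k_0}$ with $k_0\geq2$. There are $a>1$ and Lyapunov functions $V_{\beta,\eta}$ with $V_{\beta,\eta}^c=V_{c\beta,c\eta}$ such that
\[
\E_u\big[(\mathcal Q_k(\phi^1)^bV_{\beta,\eta}(u_1))^a\big]\lesssim V_{\beta(k,b),\eta}(u)
\]
for $k\leq k_0$, $b\geq0$, $\beta\geq1$ and $\eta<1/a$, where $\beta(k,b)\geq\beta(1,b)=\beta$. Here $\mathcal Q_k(\phi)$ measures the $C^k$ norms of $\phi$ and $\phi^{-1}$. We fix $V=V_{\beta,\eta}$ with $\eta$ sufficiently small.
\item[(H2)] For small $|p|$, the operator $\hat P_p$ has a simple dominant eigenvalue and a spectral gap on the space $\Lip_V(U\times S^*M)$, with norm
\[
\|\psi\|_V+\sup_{z\neq z'}\frac{|\psi(z)-\psi(z')|}{(V(u)+V(u'))\,d(z,z')}.
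\]
The eigenvalue lies in $(0,1)$ when $p>0$, and the eigenfunction has a positive lower bound on bounded sets.
\item[(H3)] For all small $p>0$, the chain $(u_n,x_n,y_n)$ off the diagonal has a Lyapunov function $\mathcal V_p\approx d(x,y)^{-p}V(u)$. It is $\mathcal V_p$-geometrically ergodic, and its limit is the product of the stationary law of $(u_n)$ with $\dee x\,\dee y$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume (H1)--(H3).
\begin{enumerate}
\item[(i)] The estimate \eqref{eq:N} holds for all $q,s>0$ with
\[
s\max\{q,2\}<\frac d{d-1}.
\]
\item[(ii)] If $d=2$, it holds for no other pair $(q,s)$.
\end{enumerate}
The constant in (i) is optimal for $d\geq3$ as well. For every $p>d/(d-1)$ there are iid smooth diffeomorphisms of $\T^d$ that satisfy (H1)--(H3) and for which \eqref{eq:N} fails whenever $qs\geq p$.
\end{theorem}

Behind this is an exact description of the best rate, which uses neither (H2) nor (H3). For an admissible pair, define
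\[
\mu(q,s)=-\lim_{n\to\infty}\frac1n\log D_n,\qquad D_n=\sup\Big\{\E^n_u\|T^nf\|^q_{H^{-s}}:\ u\in U,\ \int f=0,\ \|f\|_{H^{-s}}\leq1\Big\}.
\]

\begin{theorem}\label{thm:rate}
For every admissible pair,
\[
\mu(q,s)=\min\{\Lambda_q(s),\gamma(q)\}.
\]
Moreover, the following are equivalent: (a) \eqref{eq:N} holds; (b) $\mu(q,s)>0$; (c) the system is weakly mixing and $\Lambda_q(s)>0$. In particular, for a weakly mixing system and $q\geq2$, the estimate \eqref{eq:N} holds if and only if $qs<p_*$.
\end{theorem}

The threshold $p_*$ takes its maximal value when the noise regularizes the projective chain.

\begin{assumption}\label{ass:smooth}\
\begin{enumerate}
\item[(i)] For each $R$, the laws of $u_1$ under $\P_u$ with $V(u)\leq R$ are tight in $U$.
\item[(ii)] For every $(u,x)$, we have $|D_x\phi^n|\to\infty$ in $\P_u$-probability.
\item[(iii)] Either some iterate of the projective chain, with $v$ and $-v$ identified, is strong Feller; or, for each $p\in(0,d)$, the sequence $(\hat P_p^n\one)_n$ is equicontinuous and bounded in $\|\cdot\|_V$.
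\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:full}
Under Assumption \ref{ass:smooth} we have $p_*=d$. If in addition the system is weakly mixing and $(\max\{q,2\},s)$ is admissible, then \eqref{eq:N} holds if and only if $s\max\{q,2\}<d$.
\end{theorem}

\begin{remark}
Consider $q=2$ and the question from \cite{BFP} of whether $s$ can exceed $(d-1)/2$. On surfaces the answer is always yes. For $d\geq3$ it does not follow from (H1)--(H3), but it is yes for all the models of Section \ref{sec:app}. The endpoint $s=d/2$ is excluded by Proposition \ref{prop:obstruction}.
\end{remark}

\begin{remark}
Let the system be weakly mixing with $p_*>0$, and let $q\geq2$. Then $\gamma(q)$ is positive and independent of $s$, while $\Lambda$ vanishes at $0$ and at $p_*$. So for admissible pairs near either end of the range, the decay rate is exactly $\Lambda(qs)$.
\end{remark}

As in \cite{BFP}, an almost sure bound follows at once. For the models of Section \ref{sec:app} it applies to every $s<d/2$ and $q<d/s$.

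\begin{corollary}
If \eqref{eq:N} holds, then $\|f_n\|_{H^{-s}}\leq Ke^{-\mu n/(2q)}V(u)^{1/q}\|f_0\|_{H^{-s}}$ for all $n$, with a random constant $K=K(u,f_0)$ that satisfies $\sup_{u,f_0}\E_uK^q<\infty$.
\end{corollary}

\begin{proof}
Take the least such $K$ and bound the supremum over $n$ by a sum. This gives $\E_uK^q\leq C\sum_ne^{-\mu n/2}$.
\end{proof}

\subsection{Comments on the proofs}

The principle that high frequencies are governed by the averaged symbol $\E|\cA^n\xi|^{-2s}$ comes from \cite{BFP}; see also \cite{DD}. In \cite{BFP} an eigenfunction of $\hat P_p$ is regularized and quantized, which ties the argument to second moments and to small $p$. We fix a time $N$ and argue by compactness. A sequence of data escaping to high frequency has a \emph{deterministic} defect measure $\nu$ in the sense of G\'erard \cite{Ger} and Tartar \cite{Tar}. Along the sequence, $\|T^Nf\|^2_{H^{-s}}$ converges to $\int|\cA^N_xv|^{-2s}\dee\nu$ for \emph{every} realization of the noise. This gives access to all moments, and to lower bounds as well as upper bounds. We then decompose the evolution according to the first and last visit to low frequencies, which loses nothing in the exponent. The two terms in Theorem \ref{thm:rate} are analogous to the locally and globally controlled regimes of scalar decay described by Haynes and Vanneste \cite{HV}.

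It remains to locate $p_*$. The special role of $p=d$ for volume preserving cocycles is classical \cite{Fur,BS}. Hypothesis (H2) concerns only small $p$, but it controls one derivative in $v$. We trade this derivative for a larger exponent by applying a fractional Laplacian along lines in $T^*_xM$. Applied to $|\cA\xi|^{-p}$, it produces a \emph{positive} function, so no cancellation occurs in the expectation. The identity involved, Lemma \ref{lem:identity}, is a form of the classical intertwining formula for $SL_2(\R)$; see \cite{KS}.

Section \ref{sec:app} treats the examples and Section \ref{sec:Lambda} studies $p_*$. Section \ref{sec:decay} proves the main results. The facts about defect measures are collected in Appendix \ref{app}.

\section{Applications}\label{sec:app}

\subsection{Examples}

\subsubsection{Stochastic flows and alternating shears}

Let $X_0,\dots,X_r$ be smooth divergence free vector fields on $M$, and let $\phi^t$ be the flow of
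\begin{equation}\label{eq:SDE}
\dee x_t=X_0(x_t)\,\dee t+\sum_{j=1}^rX_j(x_t)\circ\dee W^j_t .
\end{equation}
The $C^k$ norms of $\phi^1$ and its inverse have all moments \cite{Kun}, so every pair is admissible. Suppose that
\begin{itemize}
\item the lifts of the fields to the projectivized cotangent bundle satisfy the parabolic H\"ormander condition,
\item $\dee x\,\dee y$ is ergodic for the two point motion, and
\item the top Lyapunov exponent is positive.
\end{itemize}
Then the projective chain is strong Feller by H\"ormander's theorem. Assumption \ref{ass:smooth}(ii) holds for almost every $x$, and hence for every $x$ because $x_1$ has a density. By Theorem \ref{thm:full}, \eqref{eq:N} holds exactly when $s\max\{q,2\}<d$.

The same conclusion holds for the Pierrehumbert maps $(x,y)\mapsto(x',y')$ of $\T^2$,
\[
x'=x+\alpha_1\sin(y+\theta_1),\qquad y'=y+\alpha_2\sin(x'+\theta_2).
\]
Here the phases are independent and uniform. The amplitudes are either a fixed positive constant, or independent and uniform on $(-\pi,\pi)$. For fixed amplitude, ergodicity of the two point motion is proved in \cite{BCG}. It passes to random amplitudes, since an invariant $L^2$ function is invariant under every map in the support of the law.

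The derivative is $\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$, where $b,c$ are independent and have densities that do not depend on $(x,y)$. The cocycle is therefore an iid matrix product, and Furstenberg's theorem \cite{Fur} gives Assumption \ref{ass:smooth}(ii). The line spanned by $w=v^\perp$ is sent to the line of slope $b+w_2/(w_1+cw_2)$. By continuity of translations in $L^1$, the chain of directions is strong Feller. This is enough, because the proof of Theorem \ref{thm:full} applies the strong Feller property only to functions built from $\hat P^n_p\one$, and these depend only on the direction.

\subsubsection{Stochastic Navier--Stokes equations}

Let $\phi^t$ be the Lagrangian flow of the solution to
\[
\dee u_t+(u_t\cdot\nabla u_t+\nabla\pi_t-\nu\Delta u_t)\,\dee t=\Gamma\,\dee W_t,\qquad\nabla\cdot u_t=0,
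\]
on $\T^2$, or on $\T^3$ with an additional hyperviscous term $\nu'\Delta^2u_t$. Here $W$ is a cylindrical Wiener process on mean zero divergence free fields, and $\Gamma$ is diagonal in the real Fourier basis with entries $\Gamma_k$. We consider two kinds of forcing.
\begin{enumerate}
\item[(F1)] $d\in\{2,3\}$ and $|\Gamma_k|\approx|k|^{-\alpha}$ with $\alpha>5d/2$. The space $U$ consists of the mean zero divergence free fields in $H^\sigma$, where $\max\{\alpha-2(d-1),\frac d2+3\}<\sigma<\alpha-\frac d2$.
\item[(F2)] $d=2$, and the set $\{k:\Gamma_k\neq0\}$ is finite, is symmetric, generates $\Z^2$, and contains two vectors of different lengths. Here we take $\sigma=5$.
\end{enumerate}

\begin{theorem}\label{thm:SNS}
Assume (F1) or (F2), with arbitrary positive viscosities, and let $V$ be as specified below. For $q,s>0$, the estimate \eqref{eq:N} holds if and only if $s\max\{q,2\}<d$.
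\end{theorem}

\subsection{Verifying the hypotheses for Navier--Stokes}

The flow is $C^2$, so the negative half of Theorem \ref{thm:SNS} is Proposition \ref{prop:obstruction}. For the positive half we check the hypotheses of Theorem \ref{thm:full}. In both cases parabolic smoothing bounds $u_1$ in probability in some $H^{\sigma'}$ with $\sigma'>\sigma$, uniformly for $u_0$ in a bounded set. This gives Assumption \ref{ass:smooth}(i).

\subsubsection{Nondegenerate forcing}

Put $V(u)=(1+\|u\|_{H^\sigma}^2)^\beta e^{\eta\|u\|_*^2}$, where $\|u\|_*=\|\operatorname{curl}u\|_{L^2}$ for $d=2$ and $\|u\|_*=\|u\|_{L^2}$ for $d=3$. By \cite[Lemma 3.7]{BBP2}, there is $c>0$ such that, for small $\eta$ and all $\beta\geq1$, $\kappa\geq0$,
\[
\E_u[e^{\kappa I}Z]\lesssim V(u),\qquad I=\int_0^1\|\nabla u_t\|_{L^\infty}\dee t,\qquad Z=\sup_{0\leq t\leq1}V(u_t)^{e^{ct}}.
\]
Gr\"onwall's inequality gives $Q(\phi^1)\leq e^I$. It also bounds the second derivatives of $\phi^1$ and its inverse by $Ce^{CI}Z^{1/(2\beta)}$, and the third derivatives by $Ce^{CI}Z^{1/\beta}$. Thus Assumption \ref{ass:V} holds with $a=e^{c/2}$, and we have tightness in $\Diff^2$. For $s\leq2$ and $q\leq3$,
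\[
\big(\|T^1\|^q_{H^{-s}\to H^{-s}}V(u_1)\big)^a\lesssim e^{CI}Z^{a(3/(2\beta)+e^{-c})}.
\]
Fix $\beta$ so large that the exponent of $Z$ is at most one. Then every pair with $q\geq2$ and $qs<d$ is admissible.

The two point chain is geometrically ergodic \cite{BBP2}, so the system is weakly mixing by \eqref{eq:2pt}. The projective chain is strong Feller \cite[Section 6]{BBP1}. By the main theorem of \cite{BBP1}, $|D_x\phi^n|$ almost surely grows exponentially, for every $x$ and every $u$ in the support of the stationary measure. The law of $u_n$ converges to that measure in total variation, so $u_n$ almost surely enters the support. This proves Assumption \ref{ass:smooth}(ii).

\subsubsection{Finitely many forced modes}

Here the inputs are due to Cooperman and Rowan. In \cite[Section 2.2]{CR} they construct a function
\[
F(u)=c_1\|\operatorname{curl}u\|_{L^2}^2+c_2\|\operatorname{curl}u\|_{H^4}^{1/3}
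\]
and numbers $\rho<1$, $\alpha_0>0$ with
\[
\E_ue^{\eta F(u_1)}\lesssim e^{\rho\eta F(u)},\qquad \E_u\exp\Big(\kappa\int_0^1\|\nabla u_t\|_{C^{\alpha_0}}\dee t\Big)\lesssim_{\kappa,\eta}e^{\eta F(u)}
\]
for all $\eta\in(0,2)$ and $\kappa>0$. By Cauchy--Schwarz, both $V=e^{F/4}$ and $V^2$ satisfy Assumption \ref{ass:V}, with any $1<a<\min\{2,1/\rho\}$. Weak mixing follows from \cite[Theorem 1.1]{CR}, which gives $\E_u\|f_n\|^2_{H^{-1}}\lesssim e^{-cn}\|f_0\|_{L^2}^2$ uniformly for $u$ in a bounded set.

Let $\tau_t=D_x\phi^t\tau$. It is also shown in \cite{CR} that the Feller process $(u_t,x_t,\tau_t/|\tau_t|)$ has a unique stationary measure and that the top Lyapunov exponent is positive. For $|\tau|=1$, the quantity $t^{-1}\log|\tau_t|$ is the time average along this process of a continuous function bounded by $C\|u\|_{H^5}$. By tightness and unique ergodicity, it converges in probability to the top exponent from every initial condition. This is Assumption \ref{ass:smooth}(ii).

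We now verify the second alternative in Assumption \ref{ass:smooth}(iii). Let $P_t$ be the semigroup of the tangent process $\zeta_t=(u_t,x_t,\tau_t)$. We measure derivatives in $\tau\neq0$ with the dilation invariant metric $|\dee\tau|/|\tau|$. The unit-time smoothing estimate of \cite{CR} for the tangent process gives, for all $\eta,\eps>0$, a constant $C$ such that
\begin{equation}\label{eq:ASF}
|\nabla P_1\varphi(\zeta_0)|\leq V(u)^\eta\Big(C\big(\E|\varphi(\zeta_1)|^2\big)^{1/2}+\eps\big(\E\,Q(\phi^1)^2|\nabla\varphi(\zeta_1)|^2\big)^{1/2}\Big)
\end{equation}
for differentiable $\varphi$ and $|\tau|=1$. We have weakened the estimate by inserting the factor $Q(\phi^1)^2$, which absorbs the difference between the Euclidean and the dilation invariant metric. The dynamics commutes with dilations of $\tau$, so \eqref{eq:ASF} holds for all $\tau\neq0$.

Fix $p\in(0,2)$ and $\delta>0$. Put $\varphi_n=P_n(\delta+|\tau|)^{-p}$ and
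\[
m_n=\sup|\tau|^p\varphi_n/V,\qquad G_n=\sup|\tau|^p|\nabla\varphi_n|/V .
\]
Then $G_0\leq p$. Assumption \ref{ass:V} for $V^2$ gives $(\E_uQ(\phi^1)^{2+2p}V(u_1)^2)^{1/2}\lesssim V(u)^{1/a}$. Taking $\eta=1-1/a$ and $\eps$ small in \eqref{eq:ASF}, we obtain
\[
G_{n+1}\leq C_1m_n+\tfrac14G_n,
\]
with $C_1\geq1$ independent of $n$ and $\delta$. By Lemma \ref{lem:sphere} below, the nonnegative function $|\tau|^p\varphi_n$ has average at most one on each circle $\{|\tau|=r\}$. Averaging it over an arc of angle $2\theta$ gives $m_n\leq\pi/\theta+\theta G_n$. With $\theta=1/(4C_1)$ we get
\[
G_{n+1}\leq\tfrac12G_n+4\pi C_1^2 .
\]
Hence $G_n$ and $m_n$ are bounded uniformly in $n$ and $\delta$. Let $\delta\to0$, and note that $|\cA^n_xv|=|D_x\phi^nv^\perp|$ in dimension two. It follows that the functions $\hat P^n_p\one$ are bounded in $\|\cdot\|_V$ and uniformly Lipschitz on bounded sets. This completes the proof of Theorem \ref{thm:SNS}.

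\section{Positivity of the moment Lyapunov function}\label{sec:Lambda}

\subsection{Preliminary estimates}\label{sec:prelim}

In the next lemma, $Y(\phi)$ denotes either $Q(\phi)^b$ with $b\geq0$, or the $q$-th power of the norm of $f\mapsto f\circ\phi^{-1}$ on $H^{-s}$. In both cases $Y$ is submultiplicative.

\begin{lemma}\label{lem:weights}
Let $(q,s)$ be admissible and $p\in\R$.
\begin{enumerate}
\item[(i)] For $n\geq1$ we have $\E_u[(Y(\phi^n)V(u_n))^a]\leq C^nV(u)$ and $\E_u[V(u_n)^a]\leq CV(u)$.
\item[(ii)] For each $n$ and $R$, the laws of $\phi^n$ under $\P_u$ with $V(u)\leq R$ are tight in $\Diff^{\lceil s\rceil}(M)$.
\item[(iii)] The sequences $L_n(p)$, $S_n$ and $D_n$ are finite and submultiplicative.
\item[(iv)] If $\|\hat P_p^n\one\|_V\to0$, then $\Lambda(p)>0$. Also, \eqref{eq:N} is equivalent to $\mu(q,s)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (i) follows by induction from the Markov property and $V\leq V^a$. Jensen's inequality gives
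\begin{equation}\label{eq:drift}
\E_u[Y(\phi^1)V(u_1)]\leq(CV(u))^{1/a}\leq\tfrac12V(u)+K.
\end{equation}
With $Y=1$ this yields $\sup_n\E_uV(u_n)\lesssim V(u)$, and one more step gives the second bound in (i). Consequently $V(u_0),\dots,V(u_{n-1})$ are bounded with high probability, uniformly on $\{V\leq R\}$. Each of $\phi_1,\dots,\phi_n$ is therefore tight, and (ii) follows because composition is continuous.

Part (iii) follows from (i) and the Markov property. For $S_n$ we use the identity
\[
\int|\cA^{n+m}_xv|^{-2s}\dee\nu=\int|\cA^n_xv|^{-2s}\dee\nu\cdot\int|\cA'_xv|^{-2s}\dee\nu_n .
\]
Here $\cA'$ is the cocycle from time $n$ to time $n+m$, and $\nu_n$ is the normalized image of $|\cA^n_xv|^{-2s}\nu$ under $(x,v)\mapsto(x_n,v_n)$, which is determined by the first $n$ steps.

For (iv), inequality \eqref{eq:drift} gives $L_{n+1}(p)\leq\frac12L_n(p)+K\|\hat P^n_p\one\|_V$. So $L_n(p)\to0$, and a submultiplicative sequence that tends to zero does so exponentially. In the same way, \eqref{eq:N} gives $D_{n+1}\leq\frac12D_n+CKe^{-\mu n}$, and hence $\mu(q,s)>0$. The converse holds because $V\geq1$.
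\end{proof}

We write $\dee v$ for the uniform probability measure on a unit sphere.

\begin{lemma}\label{lem:sphere}
Let $A$ be a linear map between $d$-dimensional Euclidean spaces with $|\det A|=1$. Then $\int|Av|^{-p}\dee v\geq1$ for $p\geq d$. For $0<p<d$ the integral is at most one, and it tends to zero as $|A|\to\infty$.
\end{lemma}

\begin{proof}
The Jacobian of $v\mapsto Av/|Av|$ is $|Av|^{-d}$, so $\int|Av|^{-d}\dee v=1$. Both inequalities follow from Jensen's inequality. There is a unit vector $e$ with $|Av|\geq|A||\langle v,e\rangle|$ for all $v$. Hence $E=\{|Av|\leq|A|^{1/2}\}$ has measure $O(|A|^{-1/2})$. By H\"older's inequality, $\int|Av|^{-p}\dee v\leq|A|^{-p/2}+|E|^{1-p/d}$.
\end{proof}

By Lemma \ref{lem:weights}(i), $\Lambda(0)=0$ and $\Lambda$ is finite on $\R$; for the lower bound on $L_n(p)$ use $\E|\cA^n_xv|^{-p}\geq1/\E|\cA^n_xv|^p$. By H\"older's inequality $\Lambda$ is concave, and by Lemma \ref{lem:sphere} we have $\Lambda(p)\leq0$ for $p\geq d$. This proves \eqref{eq:pstar}.

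\subsection{A lower bound from Lipschitz regularity}

\begin{lemma}\label{lem:identity}
Let $0<p<1$, let $A$ be invertible, and let $v,w$ be orthonormal. Put $b=|Av\wedge Aw|/|Av|^2$. Then
\[
\int_\R\frac{|Av|^{-p}-|A(v+tw)|^{-p}}{|t|^{2-p}}\,\dee t=\kappa_p\,|Av|^{-p}\,b^{1-p},
\]
where $\kappa_p=\int_\R\big(|y|^{-p}-(1+y^2)^{-p/2}\big)\dee y\in(0,\infty)$.
\end{lemma}

\begin{proof}
With $c=\langle Av,Aw\rangle/|Av|^2$ we have $|yAv+Aw|^2=|Av|^2((y+c)^2+b^2)$. The substitution $t=1/y$ turns the integral into
\[
|Av|^{-p}\int_\R\Big(|y|^{-p}-\big((y+c)^2+b^2\big)^{-p/2}\Big)\dee y .
\]
The function $|y|^{-p}-|y+c|^{-p}$ is integrable and odd about $-c/2$, so we may replace $|y|^{-p}$ by $|y+c|^{-p}$. Translating and rescaling $y$ gives the result.
\end{proof}

\begin{proposition}\label{prop:lip}
Let $0<p<1$ and $p'=(d-p)/(d-1)$. For all $n,u,x$,
\[
\sup_v\hat P^n_{p'}\one(u,x,v)\leq C_{d,p}\,\|\hat P_p^n\one(u,x,\cdot)\|_{\Lip(S^*_xM)},
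\]
where the Lipschitz norm includes the supremum norm. In particular, (H2) implies $p_*\geq d/(d-1)$.
\end{proposition}

\begin{proof}
Write $A=\cA^n_x$. If $h$ is homogeneous of degree $-p$ on $T^*_xM\setminus\{0\}$ and $v,w$ are orthonormal, then
\begin{equation}\label{eq:hom}
|h(v)-h(v+tw)|\leq C\min\{1,|t|\}\,\|h\|_{\Lip(S^*_xM)} .
\end{equation}
The function $\min\{1,|t|\}|t|^{p-2}$ is integrable. For $h(\xi)=|A\xi|^{-p}$, the Lipschitz norm is at most $CQ(\phi^n)^3$, which has finite mean. We may therefore take expectations in Lemma \ref{lem:identity} and use Fubini's theorem. Applying \eqref{eq:hom} to $h(\xi)=\E_u|A\xi|^{-p}$, we obtain
\begin{equation}\label{eq:bp}
\E_u\big[|Av|^{-p}b^{1-p}\big]\leq C_p\|\hat P_p^n\one(u,x,\cdot)\|_{\Lip(S^*_xM)} .
\end{equation}

Complete $v$ to an orthonormal basis $v,w_1,\dots,w_{d-1}$, and let $b_j$ be the value of $b$ for $w=w_j$. The component of $Aw_j$ orthogonal to $Av$ has length $b_j|Av|$. By Hadamard's inequality,
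\[
1=|\det A|\leq|Av|^d\,b_1\cdots b_{d-1}.
\]
Thus $\max_jb_j\geq|Av|^{-d/(d-1)}$. Since $p+(1-p)\frac d{d-1}=p'$, it follows that
\[
|Av|^{-p'}\leq\sum_j|Av|^{-p}b_j^{1-p}.
\]
Summing \eqref{eq:bp} over $j$ proves the inequality.

Under (H2), $\hat P_p$ has spectral radius less than one on $\Lip_V$ for small $p>0$. Hence $\|\hat P^n_{p'}\one\|_V\to0$, and $\Lambda(p')>0$ by Lemma \ref{lem:weights}(iv). Now let $p\to0$.
\end{proof}

\subsection{Optimality of the lower bound}

The example adds a rare toral automorphism to a smoothing system. It is rare enough not to be felt on Lipschitz functions, but frequent enough to dominate $\E|\cA^nv|^{-p}$.

\begin{proposition}\label{prop:example}
Let $d\geq3$ and $p>d/(d-1)$. There is an iid system of smooth diffeomorphisms of $\T^d$ that satisfies (H1)--(H3), for which all pairs are admissible and $p_*\leq p$.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.} Start from the time-one map of \eqref{eq:SDE} on $\T^d$, where $X_0=0$ and the $X_j$ form a basis of the divergence free trigonometric polynomial fields of degree at most two. The induced diffusions on $\T^d\times SL_d(\R)$, on the sphere bundles, and on the complement of the diagonal are elliptic. For such flows (H1)--(H3) are known. Indeed, the twisted operators have smooth positive kernels, the top exponent is positive \cite{Bax}, and the two point motion is geometrically ergodic \cite{BS,DKK,GY}; see also \cite[Section 2.1.1]{BFP}.

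Since $p>d/(d-1)$, we can choose an integer $m\geq3$ with
\[
(m+1)(2m+1)^{1/(d-1)}<(m-1)^p.
\]
Let $B\in SL_d(\Z)$ be the companion matrix of $z^d-mz^{d-1}+(-1)^d$. This polynomial changes sign on $(m-1,m+1)$, so it has a real root $\lambda>m-1$. Every root satisfies $|z|^{d-1}|z-m|=1$, and therefore
\[
(2m+1)^{-1/(d-1)}\leq|z|\leq m+1 .
\]
Put $\eps_l=\lambda^{-pl}$. By Gelfand's formula,
\begin{equation}\label{eq:small}
\eps_l\,|B^l|\,|B^{-l}|\to0\qquad\text{as }l\to\infty .
\end{equation}
At each step, the new system applies $B^l$ with probability $\eps_l$, and the stochastic flow otherwise. Let $v$ be a unit eigenvector of $B^\top$ with eigenvalue $\lambda$. Keeping only the event that $B^l$ is applied $n$ times in a row, we get
\[
\E|\cA^n_xv|^{-p}\geq\eps_l^n\lambda^{pln}=1.
\]
So $p_*\leq p$. Hypothesis (H1) and admissibility are clear. We check (H2) and (H3) for large $l$.

\emph{Step 2: the projective chain.} The lift of $B^l$ to $S^*\T^d$ has Lipschitz constant $O(|B^l||B^{-l}|)$. By \eqref{eq:small}, the new operator $\hat P_0$ converges to the old one in operator norm on $\Lip$. For large $l$ it therefore has the simple dominant eigenvalue $1$, with eigenfunction $\one$ and a spectral gap.

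Choose a small $p_1\in(0,1)$ and $N$ such that $\sup\hat P^N_{p_1}\one\leq1/2$ for the old system. In the supremum norm, the two operators $\hat P_{p_1}$ differ by $O(\eps_l|B^l|)$. For large $l$ the new system thus has $\Lambda(p_1)>0$, and hence $\Lambda>0$ on $(0,p_1]$.

For fixed $l$, the map $t\mapsto\hat P_t$ is norm continuous on $\Lip$, because $\mathcal Q_2(\phi^1)$ has all moments. So for small $|t|$ the operator $\hat P_t$ has a simple dominant eigenvalue, a spectral gap, and a real eigenfunction uniformly close to $\one$. The eigenvalue is then $e^{-\Lambda(t)}$. This proves (H2).

\emph{Step 3: the two point chain.} On functions bounded by a multiple of $\mathcal V_{p_1}\approx d(x,y)^{-p_1}$, composition with $B^l\times B^l$ has norm $O(|B^{-l}|^{p_1})$. By \eqref{eq:small}, the new two point operator converges to the old one in norm on this space. Both preserve $\dee x\,\dee y$. For large $l$ the drift condition persists, and the spectral radius on mean zero functions stays below one. This is (H3) for the exponent $p_1$.

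For an exponent $\theta p_1$ with $0<\theta<1$, use the function $\mathcal V_{p_1}^\theta$. The drift condition follows from Jensen's inequality. Geometric ergodicity follows from H\"older's inequality $|\sigma|(\mathcal V_{p_1}^\theta)\leq2^{1-\theta}\big(|\sigma|(\mathcal V_{p_1})\big)^\theta$, valid for any difference $\sigma$ of two probability measures.
\end{proof}

\subsection{Regularizing noise}

\begin{proposition}\label{prop:smooth}
Assumption \ref{ass:smooth} implies $p_*=d$.
\end{proposition}

\begin{proof}
Fix $p\in(0,d)$ and set
\[
h_n=\hat P_p^n\one,\qquad m_n=\|h_n\|_V,\qquad g_n=\frac{h_n}{\max\{1,m_n\}},\qquad\bar h_n(u,x)=\int h_n(u,x,v)\,\dee v.
\]
Then $0\leq g_n\leq\min\{h_n,V\}$. Volume preservation gives $|\cA^n_x|\geq|D_x\phi^n|^{1/(d-1)}$. By Assumption \ref{ass:smooth}(ii) and Lemma \ref{lem:sphere}, $\bar h_n\to0$ pointwise.

\emph{Step 1.} We claim that, for some $l\geq0$,
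\begin{equation}\label{eq:locunif}
\hat P_0^l(g_n\wedge1)\to0\qquad\text{uniformly on compact sets.}
\end{equation}
If nonnegative functions are equicontinuous and their averages over each fiber $S^*_xM$ tend to zero, then they tend to zero pointwise, and hence uniformly on compact sets. Under the second alternative in Assumption \ref{ass:smooth}(iii), this applies to $h_n$ and gives \eqref{eq:locunif} with $l=0$.

Under the first alternative, we use that the composition of two strong Feller kernels is continuous in total variation \cite[Chapter 1, \S5]{Rev}. For a suitable $l$, the functions $\hat P^l_0(g_n\wedge1)$ are therefore equicontinuous. The map $v\mapsto v_l$ has Jacobian at least $Q(\phi^l)^{-d}$, so
\[
\int\hat P_0^l(g_n\wedge1)(u,x,v)\,\dee v\leq\E_u\min\big\{1,Q(\phi^l)^d\,\bar h_n(u_l,x_l)\big\}\to0 .
\]
This proves \eqref{eq:locunif} in both cases.

\emph{Step 2.} Put $N=l+1$ and $X_n=Q(\phi^N)^pg_n(z_N)$. By \eqref{eq:locunif} and Assumption \ref{ass:smooth}(i), we have $\hat P_0^N(g_n\wedge1)\to0$ uniformly on $\{V\leq R\}\times S^*M$, for each $R$. Hence $X_n\to0$ in probability, uniformly over initial points in that set. By Lemma \ref{lem:weights}(i), $\E_uX_n^a\leq C_NV(u)$. It follows that $\E_uX_n\to0$ uniformly on $\{V\leq R\}$, while $\E_uX_n/V(u)\lesssim_NR^{1/a-1}$ on $\{V>R\}$. As $R$ is arbitrary,
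\[
\frac{m_{n+N}}{\max\{1,m_n\}}=\|\hat P_p^Ng_n\|_V\to0 .
\]
This implies first that $(m_n)$ is bounded, and then that $m_n\to0$. Lemma \ref{lem:weights}(iv) gives $\Lambda(p)>0$.
\end{proof}

\section{Decay of negative Sobolev norms}\label{sec:decay}

In Sections \ref{sec:high} and \ref{sec:long} we fix an admissible pair $(q,s)$ and work on the mean zero subspace of $H^{-s}$, with norm $\|\cdot\|$. For a random operator $R$ determined by the first $n$ steps, put
\[
[R]_n=\sup_u\sup_{\|f\|\leq1}\E^n_u\|Rf\|^q,
\]
so that $D_n=[T^n]_n$. Let $r=\max\{q,1\}$. Then $[\,\cdot\,]_n^{1/r}$ is subadditive. By the Markov property, $[\,\cdot\,]$ is submultiplicative when operators belonging to consecutive time intervals are composed.

Let $e_1,e_2,\dots$ be an orthonormal basis of the mean zero functions in $L^2$ consisting of eigenfunctions of $\Delta$. Let $\Pi_K$ be the orthogonal projection onto the span of $e_1,\dots,e_K$, and $\Pi_K^\perp=I-\Pi_K$.

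\subsection{Fixed time, high frequencies}\label{sec:high}

\begin{lemma}\label{lem:high}
For every $N\geq1$,
\[
\limsup_{K\to\infty}\,[T^N\Pi_K^\perp]_N\leq S_N\leq D_N .
\]
\end{lemma}

\begin{proof}
Given a probability measure $\nu$ on $S^*M$, Lemma \ref{lem:defect}(ii) provides mean zero unit vectors $f^j$ such that $\|T^Nf^j\|^2\to\int|\cA^N_xv|^{-2s}\dee\nu$ for every realization. Fatou's lemma gives $S_N\leq D_N$.

For the first inequality, choose $K_j\to\infty$, states $u^j$, and unit vectors $f^j$ in the range of $\Pi^\perp_{K_j}$, such that $\E^N_{u^j}\|T^Nf^j\|^q$ converges to the limit superior. Then $f^j\rightharpoonup0$. Passing to a subsequence, we may assume that Lemma \ref{lem:defect}(i) holds with some measure $\nu$, and that $V(u^j)$ either tends to infinity or is bounded.

In the first case, Lemma \ref{lem:weights}(i) gives $\E^N_{u^j}\|T^Nf^j\|^q\lesssim_NV(u^j)^{1/a-1}\to0$.

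In the second case, fix $\eps>0$. By Lemma \ref{lem:weights}(ii) there is a compact set $\mathcal K\subset\Diff^{\lceil s\rceil}(M)$ with $\P_{u^j}(\phi^N\notin\mathcal K)\leq\eps$ for all $j$. By H\"older's inequality and Lemma \ref{lem:weights}(i), the event $\{\phi^N\notin\mathcal K\}$ contributes at most $C_N\eps^{1-1/a}$. On its complement,
\[
\|T^Nf^j\|^q\leq\Big(\int|\cA^N_xv|^{-2s}\dee\nu\Big)^{q/2}+o(1),
\]
where the error is deterministic. The limit is therefore at most $S_N+C_N\eps^{1-1/a}$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Long times}\label{sec:long}

\begin{lemma}\label{lem:renewal}
Fix $N,K\geq1$, and put $\theta=[T^N\Pi_K^\perp]_N$ and $c_m=[\Pi_KT^{mN}\Pi_K]_{mN}$. Then
\begin{equation}\label{eq:renewal}
D_{nN}^{1/r}\leq\theta^{n/r}+D_N^{1/r}\sum_{m=0}^{n-1}(n-m)\big(\theta^{n-1-m}c_m\big)^{1/r}.
\end{equation}
Moreover, $c_m\lesssim e^{-\lambda mN}$ for each $\lambda<\gamma(q)$. If the system is weakly mixing, then $c_m^{1/r}\to0$ in the Ces\`aro sense.
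\end{lemma}

\begin{proof}
Let $T_i$ be the transfer operator from time $(i-1)N$ to time $iN$. Put
\[
B_{j,i}=(T_j\Pi_K^\perp)\cdots(T_{i+1}\Pi_K^\perp),\qquad B_{i,i}=I .
\]
Expand the product $T^{nN}=T_n(\Pi_K+\Pi^\perp_K)\cdots T_1(\Pi_K+\Pi_K^\perp)$, and group the terms by the first and the last occurrence of $\Pi_K$. This gives
\[
T^{nN}=B_{n,0}+\sum_{0\leq i\leq j<n}B_{n,j+1}\,T_{j+1}\,\big(\Pi_KT_j\cdots T_{i+1}\Pi_K\big)\,B_{i,0}.
\]
There are $n-m$ terms with $j-i=m$, and each satisfies $[\,\cdot\,]_{nN}\leq D_N\theta^{n-1-m}c_m$. This proves \eqref{eq:renewal}.

Since $\Pi_K$ has finite rank,
\[
c_m\lesssim_K\sum_{i,j\leq K}\sup_u\E_u^{mN}|\langle T^{mN}e_i,e_j\rangle|^q,
\]
which gives the exponential bound.

Finally, let $X_n=|\langle T^ne_i,e_j\rangle|\leq1$ and $a'=a/(a-1)$. By H\"older's inequality and Lemma \ref{lem:weights}(i), for $n\geq1$,
\[
\E_u^nX_n^q\leq CV(u)^{1/a-1}\big(\E_uX_n^{qa'}\big)^{1/a'}.
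\]
On $\{V>R\}$ the right side is at most $CR^{1/a-1}$. On $\{V\leq R\}$, weak mixing shows that it tends to zero uniformly as $n\to\infty$ outside a set of density zero. Such a set also has density zero among the multiples of $N$. Since $(c_m)$ is bounded and $R$ is arbitrary, the last assertion follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Lemma \ref{lem:high} gives $\mu(q,s)\leq\Lambda_q(s)$. The bound $|\langle T^nf,g\rangle|\leq\|T^nf\|_{H^{-s}}\|g\|_{H^s}$ gives $\mu(q,s)\leq\gamma(q)$.

Conversely, let $\lambda<\min\{\Lambda_q(s),\gamma(q)\}$. Choose $N$ with $S_N<e^{-\lambda N}$. By Lemma \ref{lem:high}, we can then choose $K$ with $\theta\leq e^{-\lambda N}$. Lemma \ref{lem:renewal} gives $D_{nN}\lesssim n^{2r}e^{-\lambda nN}$, so $\mu(q,s)\geq\lambda$. This proves the formula.

The equivalence of (a) and (b) is Lemma \ref{lem:weights}(iv). If (b) holds, then $\Lambda_q(s)>0$ and $\gamma(q)>0$. The latter implies weak mixing, because $|\langle T^nf,g\rangle|\leq\|f\|_{L^2}\|g\|_{L^2}$.

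Now assume (c), and choose $N$ and $K$ with $\theta<1$. The sum in \eqref{eq:renewal} is the convolution of a summable sequence with a nonnegative sequence whose Ces\`aro means tend to zero. So the Ces\`aro means of $D_{nN}^{1/r}$ tend to zero. In particular $D_{nN}<1$ for some $n\geq1$, and submultiplicativity gives (b). The last sentence of the theorem follows from \eqref{eq:pstar} and \eqref{eq:Lq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Suppose first that $s>d/2$. Approximate $\delta_x-1$ by smooth mean zero functions $f^j$, both in $H^{-s}$ and weakly as measures. Then $T^nf^j\to\delta_{\phi^n(x)}-1$ weakly. The claim follows from Fatou's lemma, since $\inf_y\|\delta_y-1\|_{H^{-s}}>0$.

Now let $s\leq d/2$. By Lemma \ref{lem:defect}(ii) and Fatou's lemma, the supremum in question is at least
\[
\E_u\Big(\int|\cA^n_xv|^{-2s}\dee\nu\Big)^{q/2}
\]
for every $\nu$. If $2s=d$, take $\nu$ uniform on one fiber. If $qs\geq d$, take $\nu=\delta_{(x,v)}$ and average over $v$. In both cases Lemma \ref{lem:sphere} gives the lower bound $1$.
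\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The moment bound in Assumption \ref{ass:V} is the case $k=1$ of (H1). Put $c=\beta(2,1)/\beta$. For small $\eta$ we may apply the case $k=2$ with $c\eta$ in place of $\eta$, and we obtain $\E_u\mathcal Q_2(\phi^1)\lesssim V(u)^c$. By the Arzel\`a--Ascoli theorem this gives tightness in $\Diff^1$. Hypothesis (H3) and \eqref{eq:2pt} give weak mixing, since $d(x,y)^{-p}$ is integrable for small $p$. By Proposition \ref{prop:lip}, $p_*\geq d/(d-1)$.

Let $\bar q=\max\{q,2\}$ and suppose that $\bar qs<d/(d-1)$. Then $s<1$, so $(\bar q,s)$ is admissible. Theorem \ref{thm:rate} gives $(N_{\bar q,s})$, and Jensen's inequality gives \eqref{eq:N}. This proves (i). Part (ii) is Proposition \ref{prop:obstruction}.

For the system of Proposition \ref{prop:example} and $qs\geq p$, we have $\Lambda_q(s)\leq\Lambda(qs)\leq0$ by \eqref{eq:Lq}. So \eqref{eq:N} fails by Theorem \ref{thm:rate}.
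\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Proposition \ref{prop:smooth} gives $p_*=d$. If $s\max\{q,2\}<d$, we apply Theorem \ref{thm:rate} to the pair $(\max\{q,2\},s)$ and then use Jensen's inequality. Otherwise we apply Proposition \ref{prop:obstruction}.
\end{proof}

\appendix
\section{Defect measures and maps of finite regularity}\label{app}

Fix an integer $k\geq1$ and $0<s\leq k$. In this appendix, diffeomorphisms need not preserve volume. For $\phi\in\Diff^k(M)$, the operator $C_\phi g=g\circ\phi$ is bounded on $L^2$ and on $H^k$, and hence on $H^s$. Let $T_\phi$ be its adjoint, acting on $H^{-s}$. Then $T_{\psi\circ\phi}=T_\psi T_\phi$, and $T_\phi f=(f/J_\phi)\circ\phi^{-1}$ with $J_\phi=|\det D\phi|$.

The first lemma lets us pass from smooth maps to $C^k$ maps. For $s<1$, stability of these norms under $C^1$ perturbations is also central to \cite{ACF}.

\begin{lemma}\label{lem:equi}
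The functions $\phi\mapsto\|T_\phi f\|_{H^{-s}}$ with $\|f\|_{H^{-s}}\leq1$ are equicontinuous on $\Diff^k(M)$.
\end{lemma}

\begin{proof}
We can write $\|g\|_{H^k}^2=\int\mathfrak b(x,j^kg(x))\,\dee x$, where $\mathfrak b$ is a quadratic form in the $k$-jet $j^kg$ with smooth coefficients. The chain rule and a change of variables give
\[
\|g\circ\psi\|^2_{H^k}=\int\mathfrak b_\psi(x,j^kg(x))\,\dee x,
\]
where the coefficients of $\mathfrak b_\psi$ converge uniformly to those of $\mathfrak b$ as $\psi\to\mathrm{id}$ in $C^k$. Since $\|j^kg\|_{L^2}\lesssim\|g\|_{H^k}$, the norm of $C_\psi$ on $H^k$ is at most $1+o(1)$. The same holds on $L^2$. By interpolation and duality,
\[
\|T_\psi\|_{H^{-s}\to H^{-s}}\leq\|C_\psi\|_{L^2\to L^2}^{1-s/k}\|C_\psi\|_{H^k\to H^k}^{s/k}\leq1+o(1).
\]
Apply this to $\psi=\phi'\circ\phi^{-1}$ and to its inverse. We find that $\|T_{\phi'}f\|_{H^{-s}}/\|T_\phi f\|_{H^{-s}}\to1$ as $\phi'\to\phi$, uniformly in $f\neq0$.
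\end{proof}

We use the following theorem \cite{Ger,Tar}. If unit vectors $w^j\in L^2(M)$ converge weakly to zero, then there is a probability measure $\nu$ on $S^*M$ such that, along a subsequence,
\[
\langle Bw^j,w^j\rangle\to\int\sigma_B\,\dee\nu
\]
for every classical pseudo-differential operator $B$ of order zero, with principal symbol $\sigma_B$. One calls $\nu$ the defect measure of the subsequence.

\begin{lemma}\label{lem:defect}\
\begin{enumerate}
\item[(i)] Let $f^j$ be unit vectors in $H^{-s}$ that converge weakly to zero. There is a probability measure $\nu$ on $S^*M$ such that, along a subsequence,
\begin{equation}\label{eq:defect}
\|T_\phi f^j\|^2_{H^{-s}}\to\int J_\phi(x)^{-1}\,|(D_x\phi)^{-\top}v|^{-2s}\,\dee\nu(x,v),
\end{equation}
uniformly for $\phi$ in compact subsets of $\Diff^k(M)$.
\item[(ii)] For every probability measure $\nu$ on $S^*M$, there are smooth mean zero unit vectors $f^j$ for which \eqref{eq:defect} holds.
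\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\nu$ be a defect measure of $w^j=(1-\Delta)^{-s/2}f^j$. We have $\|T_\phi f^j\|^2_{H^{-s}}=\langle B_\phi w^j,w^j\rangle$, where
\[
B_\phi=(1-\Delta)^{s/2}\,C_\phi(1-\Delta)^{-s}C_\phi^{-1}J_\phi^{-1}\,(1-\Delta)^{s/2}.
\]
Suppose that $\phi$ is smooth. Powers of $1-\Delta$ are classical pseudo-differential operators \cite{See}. Conjugation by $C_\phi$ composes the principal symbol with $(x,\xi)\mapsto(\phi(x),(D_x\phi)^{-\top}\xi)$ \cite[Theorem 18.1.17]{Hor}. So $B_\phi$ is classical of order zero, and its principal symbol is the integrand in \eqref{eq:defect}. This proves \eqref{eq:defect} for each smooth $\phi$.

Smooth diffeomorphisms are dense in $\Diff^k(M)$. The left side of \eqref{eq:defect} is equicontinuous in $\phi$ by Lemma \ref{lem:equi}, and the right side is continuous. The convergence therefore holds for all $\phi$, uniformly on compact sets.

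(ii) Let $\chi$ be smooth and supported in a chart, with $\|\chi\|_{L^2}=1$, and let $\xi\neq0$. The defect measure of $\chi(x)e^{ij\xi\cdot x}$ is the image of $|\chi|^2\dee x$ under $x\mapsto(x,\xi/|\xi|_x)$. Sums of such functions with disjoint supports realize convex combinations of these measures. Shrinking the supports, we approximate every finitely supported probability measure with distinct base points, and such measures are weakly dense. A diagonal argument gives smooth unit vectors $w^j\rightharpoonup0$ with defect measure $\nu$. Their means tend to zero, so we may subtract them and renormalize. Finally, take $f^j=(1-\Delta)^{s/2}w^j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} A. Agresti, W. Cooperman and P. Flynn. Stability of negative-regularity mixing and applications to stochastic fluids. arXiv:2611.03519, 2026.

\bibitem{Bax} P. H. Baxendale. Lyapunov exponents and relative entropy for a stochastic flow of diffeomorphisms. \emph{Probab. Theory Related Fields} 81, 1989.

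\bibitem{BS} P. H. Baxendale and D. W. Stroock. Large deviations and stochastic flows of diffeomorphisms. \emph{Probab. Theory Related Fields} 80, 1988.

\bibitem{BBP1} J. Bedrossian, A. Blumenthal and S. Punshon-Smith. Lagrangian chaos and scalar advection in stochastic fluid mechanics. \emph{J. Eur. Math. Soc.} 24, 2022. arXiv:1809.06484.

\bibitem{BBP2} J. Bedrossian, A. Blumenthal and S. Punshon-Smith. Almost-sure exponential mixing of passive scalars by the stochastic Navier--Stokes equations. \emph{Ann. Probab.} 50, 2022. arXiv:1905.03869.

\bibitem{BFP} J. Bedrossian, P. Flynn and S. Punshon-Smith. Negative regularity mixing for random volume preserving diffeomorphisms. arXiv:2410.19251, 2024.

\bibitem{BC} A. Blumenthal and W. Cooperman. Sparse power spectrum for passive scalars under Pierrehumbert flow. arXiv:2610.31241, 2026.

\bibitem{BCG} A. Blumenthal, M. Coti Zelati and R. S. Gvalani. Exponential mixing for random dynamical systems and an example of Pierrehumbert. \emph{Ann. Probab.} 51, 2023.

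\bibitem{CR} W. Cooperman and K. Rowan. Exponential scalar mixing for the 2D Navier--Stokes equations with degenerate stochastic forcing. \emph{Invent. Math.}; arXiv:2408.02459.

\bibitem{CDG} M. Coti Zelati, T. D. Drivas and R. S. Gvalani. Statistically self-similar mixing by Gaussian random fields. arXiv:2309.15744, 2023.

\bibitem{DD} J. DeWitt and D. Dolgopyat. Conservative coexpanding on average diffeomorphisms. arXiv:2503.06855, 2025.

\bibitem{DKK} D. Dolgopyat, V. Kaloshin and L. Koralov. Sample path properties of the stochastic flows. \emph{Ann. Probab.} 32, 2004.

\bibitem{Fur} H. Furstenberg. Noncommuting random products. \emph{Trans. Amer. Math. Soc.} 108, 1963.

\bibitem{Ger} P. G\'erard. Microlocal defect measures. \emph{Comm. Partial Differential Equations} 16, 1991.

\bibitem{GY} B. Gess and I. Yaroslavtsev. Stabilization by transport noise and enhanced dissipation in the Kraichnan model. arXiv:2104.03949, 2021.

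\bibitem{HV} P. H. Haynes and J. Vanneste. What controls the decay of passive scalars in smooth flows? \emph{Phys. Fluids} 17, 2005.

\bibitem{Hor} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem{KS} A. W. Knapp and E. M. Stein. Intertwining operators for semisimple groups. \emph{Ann. of Math.} 93, 1971.

\bibitem{Kun} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{Rev} D. Revuz. \emph{Markov Chains}. Second edition, North-Holland, 1984.

\bibitem{See} R. T. Seeley. Complex powers of an elliptic operator. \emph{Proc. Sympos. Pure Math.} 10, 1967.

\bibitem{Tar} L. Tartar. H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115, 1990.

\end{thebibliography}

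\end{document}
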